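\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}

\title[An explicit counterexample for Gaussian $p$-capacitary potentials]
{An explicit convex ring whose Gaussian $p$-capacitary\\ potential is not quasiconcave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qin's theorem that the Gaussian $p$-capacitary potential of a smooth, strictly convex ring can have a nonconvex superlevel set. Two explicit barriers show that this happens between a ball and a concentric ellipsoid, and also between two balls.
\end{abstract}

\maketitle

\section{Introduction}

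When an elliptic equation is solved between two nested convex hypersurfaces, with a constant value on each, one would like to know whether the level sets in between are convex. Affirmative answers usually come either from a constant rank theorem for the curvature of the level sets, as in \cite{BGMX}, or from comparing the solution with its quasiconcave envelope, as in \cite{BLS}. The book \cite{Kawohl} and the survey \cite{Zhang} give an account of the subject.

The model result is due to Lewis \cite{Lewis}, who treated $p$-harmonic functions for all $1<p<\infty$. Lower order terms can change the picture. For semilinear equations in convex rings, counterexamples were found by Monneau and Shahgholian \cite{MS} and by Hamel, Nadirashvili and Sire \cite{HNS}.

In this note the lower order term is the drift associated with the standard Gaussian measure $\gamma_n$ on $\R^n$. For $1<p<\infty$, the operator is
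\[
L_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)-(x,\nabla u)|\nabla u|^{p-2}
=e^{|x|^2/2}\operatorname{div}\bigl(e^{-|x|^2/2}|\nabla u|^{p-2}\nabla u\bigr).
\]
For the Ornstein--Uhlenbeck operator $L_2$ in convex domains, see \cite{CFLS} on the log-concavity of the first eigenfunction, and \cite{NS} for positive and negative results on the concavity of the torsion function.

Given smooth bounded convex domains $\Om_1\Subset\Om_0$, the \emph{Gaussian $p$-capacitary potential} is the weak solution of
\begin{equation}\label{eq:problem}
\begin{cases}
L_pu=0 & \text{in }\Om:=\Om_0\setminus\overline{\Om}_1,\\
u=0 & \text{on }\partial\Om_0,\\
u=1 & \text{on }\partial\Om_1.
\end{cases}
\end{equation}
Equivalently, it minimizes $\int_\Om|\nabla u|^p\,d\gamma_n$ under these boundary conditions. We always set $u=1$ in $\Om_1$. Qin \cite[Theorem 1.1]{Qin} discovered that the theorem of Lewis does not extend to this problem. We reprove that result with an explicit ring.

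\begin{theorem}\label{T1}
For every $1<p<\infty$ and every $n\ge2$, there are bounded domains $\Om_1\Subset\Om_0\subset\R^n$, whose boundaries are smooth and strictly convex, for which the unique solution $u$ of \eqref{eq:problem} has the nonconvex superlevel set
\[
\left\{x\in\Om_0:\ u(x)\ge\frac12\right\}.
\]
One can take for $\Om_1$ a ball and for $\Om_0$ an ellipsoid, both centered at the origin.
\end{theorem}

The proof in \cite{Qin} writes the level sets as radial graphs, solves the resulting equation by the Cauchy--Kowalevski theorem, expands the curvature to second order at a point where it vanishes, and then perturbs the solution. We use the comparison principle instead, and treat all $n$ and $p$ together.

The idea is as follows. In a large ring surrounding the origin, the drift makes $u$ close to $1$ except in a thin layer along $\partial\Om_0$. We let $\Om_1$ reach deep into this layer, while curving away much faster than $\partial\Om_0$ does. This puts a bump on the set $\{u\ge1/2\}$. Accordingly the proof has three steps: a lower barrier, an upper barrier, and the evaluation of these barriers along a line through the bump.

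The tools are classical. The barriers are exponentials of quadratic polynomials, as in the proof of Hopf's lemma \cite[Lemma 3.4]{GT}. Trapping a solution between barriers to obtain a nonconvex level set is the method used by Wang \cite{Wang} for the mean curvature equation; see also \cite[Section 3]{Zhang}. Testing convexity on a segment that joins the hole to a distant point where the solution is large is in the spirit of \cite[Section 3]{HNS}.

Section 2 fixes the notation and recalls the comparison principle. Section 3 contains the proof of Theorem \ref{T1}. In Section 4 we observe that the ellipsoid can be replaced by a ball.

\section{Preliminaries}

\subsection{Basic notation}
We write $x=(x_1,x')\in\R\times\R^{n-1}$, and denote the standard basis by $e_1,\dots,e_n$ and the scalar product by $(\cdot,\cdot)$. The norm of a matrix is its operator norm. For $v\in W^{1,p}(\Om)$, the inequality $L_pv\ge0$ means that
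\[
\int_\Om|\nabla v|^{p-2}(\nabla v,\nabla\varphi)\,d\gamma_n\le0
\qquad\text{for all }0\le\varphi\in W^{1,p}_0(\Om),
\]
and $L_pv\le0$ means the reverse. If $v$ is smooth and has no critical point in $\overline\Om$, integration by parts shows that it suffices to check these inequalities pointwise.

\subsection{Comparison principle}
On a bounded set the Gaussian density lies between two positive constants. Hence the standard theory of equations of $p$-Laplace type \cite[Chapters 3 and 6]{HKM} applies: since $\Om$ is bounded and smooth, \eqref{eq:problem} has a solution $u\in W^{1,p}(\Om)\cap C(\overline\Om)$. This is the only result that we quote. Uniqueness follows from the usual comparison principle, whose proof we recall.

\begin{proposition}\label{prop:comparison}
Let $v,w\in W^{1,p}(\Om)\cap C(\overline\Om)$ satisfy $L_pv\ge0\ge L_pw$ in $\Om$ and $v\le w$ on $\partial\Om$. Then $v\le w$ in $\Om$.
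\end{proposition}

\begin{proof}[\bf Proof.]
For $\varepsilon>0$, the function $\varphi=(v-w-\varepsilon)_+$ has compact support in $\Om$. Testing both inequalities with it gives
\[
\int_{\{\varphi>0\}}\bigl(|\nabla v|^{p-2}\nabla v-|\nabla w|^{p-2}\nabla w,\ \nabla v-\nabla w\bigr)\,d\gamma_n\le0 .
\]
The integrand is positive wherever $\nabla v\ne\nabla w$, because $\xi\mapsto|\xi|^p$ is strictly convex. So $\nabla\varphi=0$ almost everywhere, and $\varphi=0$. Now let $\varepsilon\to0$.
\end{proof}

\section{The counterexample}

Fix $n\ge2$ and $1<p<\infty$, and put
\[
q=p-1,\qquad R=200\sqrt{n+p},\qquad Q(x)=x_1^2+10^{-4}|x'|^2 .
\]
Consider the ball and the ellipsoid
\begin{equation}\label{eq:domains}
\Om_1=\left\{|x|^2<R^2-\frac{q}{1000}\right\},\qquad E=\{Q<R^2\}.
\end{equation}
Since $Q(x)\le|x|^2$, we have $\Om_1\Subset E$. In this section $\Om_0$ is any smooth bounded convex domain with
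\begin{equation}\label{eq:between}
E\subset\Om_0\subset\{x_1<R\},
\end{equation}
for example $\Om_0=E$, and $u$ is the solution of \eqref{eq:problem}.

\subsection{The operator on exponentials}
Let $c$ be a constant, and let $\psi$ be smooth with $\nabla\psi\ne0$. The function $v=c-e^{\psi/q}$ satisfies $|\nabla v|^{p-2}\nabla v=-q^{-q}e^{\psi}|\nabla\psi|^{p-2}\nabla\psi$. Therefore
\begin{equation}\label{eq:exp}
L_p\bigl(c-e^{\psi/q}\bigr)=-q^{-q}e^{\psi}|\nabla\psi|^{p-2}\Bigl[\,|\nabla\psi|^2-(x,\nabla\psi)+N\psi\,\Bigr],
\end{equation}
where $N\psi=\Delta\psi+(p-2)(\nabla^2\psi\,\nu,\nu)$ and $\nu=\nabla\psi/|\nabla\psi|$. In an orthonormal basis starting with $\nu$, the term $N\psi$ is the sum of the diagonal entries of $\nabla^2\psi$ with the positive weights $p-1,1,\dots,1$. Hence
\begin{equation}\label{eq:N}
|N\psi|\le(n+p)\,\|\nabla^2\psi\| .
\end{equation}

\subsection{Construction of a lower barrier}

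\begin{lemma}\label{lem:lower}
In $\Om_0$ we have
\[
u(x)\ge 1-\exp\frac{Q(x)-R^2}{4q}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
The right-hand side is $v=1-e^{\psi/q}$ with $\psi=(Q-R^2)/4$. Here $\nabla\psi=\frac12(x_1,10^{-4}x')$ does not vanish in $\overline\Om$, and
\[
|\nabla\psi|^2\le\frac Q4,\qquad (x,\nabla\psi)=\frac Q2,\qquad \|\nabla^2\psi\|=\frac12 .
\]
In $\Om$ we have $Q\ge10^{-4}|x|^2\ge10^{-4}R^2/2=2(n+p)$. By \eqref{eq:N}, the bracket in \eqref{eq:exp} is at most $-Q/4+(n+p)/2\le0$. Thus $L_pv\ge0$ in $\Om$.

On $\partial\Om_0$ we have $Q\ge R^2$ by \eqref{eq:between}, so $v\le0=u$. In $\overline\Om_1$ we have $v\le1=u$. Proposition \ref{prop:comparison} gives the claim.
\end{proof}

\subsection{Construction of an upper barrier}

\begin{lemma}\label{lem:upper}
Let $z=2Re_1+2\sqrt q\,e_2$. In $\Om_0$ we have
\[
u(x)\le 1+e^{-2}-\exp\frac{R^2-|x-z|^2}{q}.
\]
\end{lemma}

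\begin{proof}[\bf Proof.]
The right-hand side is $w=1+e^{-2}-e^{\psi/q}$ with $\psi=R^2-\rho^2$ and $\rho=|x-z|$. By \eqref{eq:between}, $\rho\ge R$ in $\overline\Om_0$, so $\nabla\psi=-2(x-z)$ does not vanish there. Since $|z|\le 2R+2\sqrt q\le5R/2$,
\[
|\nabla\psi|^2-(x,\nabla\psi)=6\rho^2+2(z,x-z)\ge6\rho^2-5R\rho\ge R^2 .
\]
As $\|\nabla^2\psi\|=2$, the bracket in \eqref{eq:exp} is at least $R^2-2(n+p)>0$. Thus $L_pw\le0$ in $\Om$.

On $\partial\Om_0$ we have $\psi\le0$, so $w\ge0=u$. In $\overline\Om_1$ the inequality $|z|^2\le2|x|^2+2\rho^2$ gives
\[
\rho^2\ge\tfrac12|z|^2-R^2=R^2+2q,
\]
so $\psi\le-2q$ and $w\ge1=u$. Proposition \ref{prop:comparison} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[\bf Proof of Theorem \ref{T1}.]
We estimate $u$ at three points of the straight line
\[
X(t)=\Bigl(R-\frac{qt}{R}\Bigr)e_1+20\sqrt q\,t\,e_2,\qquad t\in\R .
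\]
With $\eta=q/R^2<10^{-4}$, we have
\[
\frac{R^2-|X(t)|^2}{q}=2t-(400+\eta)t^2,\qquad
\frac{R^2-Q(X(t))}{q}=2t-\Bigl(\frac1{25}+\eta\Bigr)t^2 .
\]

At $t=1/1000$ the first quotient exceeds $1/1000$. Hence $X(1/1000)\in\Om_1$ and
\[
u\bigl(X(1/1000)\bigr)=1 .
\]

At $t=2$ the second quotient exceeds $3$. Hence $X(2)\in E\subset\Om_0$, and Lemma \ref{lem:lower} gives
\[
u\bigl(X(2)\bigr)\ge1-e^{-3/4}>\frac12 .
\]

The point $X(1/10)$ lies on the segment joining these two points, and in particular in $\Om_0$. Moreover $X(1/10)-z=-\bigl(R+\frac{q}{10R}\bigr)e_1$, so that
\[
\frac{|X(1/10)-z|^2-R^2}{q}=\frac15+\frac{\eta}{100}<\frac14 .
\]
Lemma \ref{lem:upper} gives
\[
u\bigl(X(1/10)\bigr)\le1-e^{-1/4}+e^{-2}\le\frac14+e^{-2}<\frac12 .
\]

Therefore $\{x\in\Om_0:u(x)\ge1/2\}$ is not convex. The choice $\Om_0=E$ proves the theorem, since spheres and ellipsoids are real analytic and have positive principal curvatures.
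\end{proof}

\section{A counterexample between two balls}

Section 3 applies to every smooth bounded convex domain satisfying \eqref{eq:between}, and one such domain is a ball.

\begin{proposition}
Let $\Om_1$ be the ball in \eqref{eq:domains}, let $m=10^4$, and let $\Om_0$ be the open ball with center $-(m-1)Re_1$ and radius $mR$. Then $\Om_1\Subset\Om_0$, and for the solution $u$ of \eqref{eq:problem} the set $\{x\in\Om_0:u(x)\ge1/2\}$ is not convex.
\end{proposition}

\begin{proof}[\bf Proof.]
The ball $\Om_0$ lies in $\{x_1<R\}$. It contains $E$ because
\[
|x+(m-1)Re_1|^2-m^2R^2=m\bigl(Q(x)-R^2\bigr)-(m-1)(x_1-R)^2 .
\]
Thus \eqref{eq:between} holds.
\end{proof}

\end{document}
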